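\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\LR}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{Short proofs for the 3D wave equation with a cubic convolution and critically decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka and Wakasa studied the equation
$$\partial_t^2u-\Delta u=(|x|^{-\ga}*u^2)u$$
on $\R^3$ for data of small size $\e$ which decay at the scaling critical rate.
They proved that the logarithm of the lifespan has the sharp order $\e^{-2}$ if $\ga=2$, and that solutions are global if $2<\ga<3$.
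We give short, self-contained proofs of these results.
For existence, one scaling integral handles the convolution for all $2\le\ga<3$, with no division of space-time into regions.
For blow-up, we derive a quadratic inequality for the local $L^2$ mass and apply it once, with no iteration or slicing.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{IVP}
\begin{cases}
\partial_t^2u-\Delta u=(V_\ga*u^2)u, &(x,t)\in\R^3\times[0,T),\\
u(x,0)=\e u_0(x),\quad \partial_tu(x,0)=\e u_1(x), &x\in\R^3,
\end{cases}
\end{equation}
where $V_\ga(x)=|x|^{-\ga}$, the convolution is taken in $x$, $\e>0$, and $(u_0,u_1)\in C^1(\R^3)\times C(\R^3)$.
The study of wave equations with this Hartree type nonlinearity goes back to Menzala and Strauss \cite{MS82}.

For the power nonlinearity $|u|^p$ in three dimensions, John \cite{J79} found the critical power for compactly supported data.
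Asakura \cite{A86} showed that the decay rate of the data gives a second threshold.
Both kinds of threshold occur for \eqref{IVP}.
Hidano \cite{H00} obtained small data scattering for $2<\ga<5/2$ and small data blow-up for $0<\ga<2$.
For data with $u_0=O(|x|^{-\kappa})$ and $|\nabla u_0|+|u_1|=O(|x|^{-\kappa-1})$, scaling singles out the rate $\kappa=(5-\ga)/2$.
Small solutions are global if $(5-\ga)/2<\kappa<2$, by Tsutaya \cite{T03} for $2<\ga<3$ and by Kubo \cite{K04} for $\ga=2$.
If $1/2<\kappa<(5-\ga)/2$, blow-up was shown in \cite{T03} under the condition
\begin{equation}\label{asm}
u_0\equiv0,\qquad u_1(x)\ge B(1+|x|)^{-\kappa-1}\quad(|x|\ge1),
\end{equation}
where $B>0$.

Kubo conjectured blow-up for $\ga=2$ and $\kappa=3/2$.
According to the introduction of \cite{ITW}, a blow-up result in this case was reported by Karageorgis and Tsutaya.
Tanaka and Wakasa \cite{TW} proved the conjecture with sharp lifespan bounds, and they also settled the critical rate for $2<\ga<3$.
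Our purpose is to give simpler proofs of their three theorems.

\begin{definition}[Solution, Lifespan]\label{def}
A solution of \eqref{IVP} on $[0,T)$ is a function $u\in C(\R^3\times[0,T))$ such that $V_\ga*u^2$ is locally bounded and the integral equation \eqref{IE} holds.
The lifespan $T(\e)$ is the supremum of those $T$ for which there is exactly one solution on $[0,T)$.
\end{definition}

The condition on $V_\ga*u^2$ ensures the convergence of the integrals in \eqref{IE}, which is implicit in \cite{TW}.
The following are Theorems 1.1--1.3 of \cite{TW}. See Section 2 for the spaces $Y(\kappa)$ and $X_\ga(T)$.

\begin{thm}[Lower bound of the lifespan]\label{thm_lb}
For $\ga=2$ and each $(u_0,u_1)\in Y(3/2)$, one can find $c,\e_0>0$ such that
$$T(\e)\ge\exp(c\e^{-2})\qquad(0<\e\le\e_0).$$
\end{thm}

\begin{thm}[Upper bound of the lifespan]\label{thm_ub}
Suppose that $\ga=2$ and that the data satisfy \eqref{asm} with $\kappa=3/2$.
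Then, with an absolute constant $C$,
$$T(\e)\le\exp(CB^{-2}\e^{-2})\qquad(0<\e\le 1/B).$$
\end{thm}

\begin{thm}[Global existence]\label{thm_ge}
For $2<\ga<3$ and each $(u_0,u_1)\in Y((5-\ga)/2)$, one can find $\e_0>0$ such that \eqref{IVP} has exactly one solution in $X_\ga(\infty)$ whenever $0<\e\le\e_0$.
\end{thm}

\begin{rem}
Condition \eqref{asm} says nothing about $u_1$ in the unit ball.
The proof in \cite{TW} starts from the positivity of $u$ everywhere, which needs $u_1\ge0$ there too.
The proof below uses \eqref{asm} only.
\end{rem}

\begin{rem}
The fixed point argument, here as in \cite{TW}, takes place in $X_\ga(T)$.
Definition \ref{def} asks for uniqueness among solutions that need not decay.
We check this for $\ga=2$ in the Appendix, which can be skipped if uniqueness is understood in $X_2(T)$.
\end{rem}

Let us describe the proofs and their relation to earlier work.
For Theorems \ref{thm_lb} and \ref{thm_ge} we keep the function space and the contraction scheme of \cite{TW}.
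We also keep its idea of exchanging a little decay of $V_\ga*u^2$ in $t+|x|$ for decay in $t-|x|$, which builds on \cite{K04,T14}.
Most of the work in \cite{TW} goes into two convolution estimates, one for $\ga=2$ and one for $\ga>2$.
Each is proved separately in five regions of space-time, with further splittings of the integral.
Here we let the bound have an integrable singularity on the light cone, which does no harm in the Duhamel integral.
A product bound for the kernel then reduces the estimate, for every $\ga$, to a single integral on the line, which is handled by scaling (Proposition \ref{prop_conv}).

Our proof of Theorem \ref{thm_ub} takes a different route.
In \cite{TW}, a logarithmic lower bound for $V_2*u^2$ inside the light cone starts an infinite sequence of pointwise estimates.
These are produced by John's iteration \cite{J79} and the slicing method of Agemi, Kurokawa and Takamura \cite{AKT00}; see \cite{SST} for a recent streamlined form of that method.
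We work outside the light cone, as was done for decay slower than critical in \cite{Ta95,ITW}, and follow only the mass
$$N(t)=\int_{|x|\le2t}u(x,t)^2\,dx.$$
Outside the cone we have the trivial bound $V_2*u^2\ge N(t)/(9|x|^2)$.
Replacing the remaining factor $u$ of the nonlinearity by the free solution gives a lower bound for $u$ which is linear in $N$.
Squaring and integrating gives a closed quadratic inequality for $N$ (Proposition \ref{prop_mass}).
The lifespan bound follows by taking one weighted supremum.
This last device is borrowed from interior estimates for elliptic equations; compare \cite[Chapter 6]{GT} and the doubling lemma of \cite{PQS}.

Section 2 contains the notation and three elementary lemmas.
Theorems \ref{thm_lb} and \ref{thm_ge} are proved in Section 3, and Theorem \ref{thm_ub} in Section 4.
None of the proofs relies on a result from the references.

\section{Notation and elementary lemmas}

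\subsection{Notation}

Throughout, $2\le\ga<3$, $r=|x|$ and $\LR{\cdot}=(1+|\cdot|^2)^{1/2}$.
Constants implied by $\lesssim$ and $\gtrsim$ depend only on $\ga$ unless stated otherwise.
We fix
$$\nu=\frac{3-\ga}{2}\in\Big(0,\frac12\Big],\qquad \de=\frac{\nu}{2},\qquad \mu=\ga-2+\de,$$
so that
\begin{equation}\label{expo}
0<\mu<1,\qquad \mu+2\nu=1+\de,\qquad \de+\nu<1.
\end{equation}
Put $w(x,t)=\LR{t+r}^{-1}\LR{t-r}^{-\nu}$.
The Banach space $X_\ga(T)$ consists of the $u\in C(\R^3\times[0,T))$ with
$$\|u\|_X:=\sup_{\R^3\times[0,T)}|u|/w<\infty,$$
and $Y(\kappa)$ consists of the $(u_0,u_1)\in C^1(\R^3)\times C(\R^3)$ with
$$\|(u_0,u_1)\|_{Y(\kappa)}:=\sup_{x\in\R^3}\big\{\LR{x}^{\kappa}|u_0|+\LR{x}^{\kappa+1}(|\nabla u_0|+|u_1|)\big\}<\infty.$$
These are the spaces of \cite{TW}, with equivalent norms. The critical rate is $\kappa=1+\nu$.

For Borel functions which are locally bounded or nonnegative, let
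\begin{align*}
W(\phi|x,t)&=\frac{t}{4\pi}\int_{|\om|=1}\phi(x+t\om)\,dS_\om,\\
L(F)(x,t)&=\int_0^tW(F(\cdot,s)|x,t-s)\,ds.
\end{align*}
Both operators preserve order and continuity. The integral form of \eqref{IVP} is
\begin{equation}\label{IE}
u=\e u^0+L((V_\ga*u^2)u),\qquad u^0(x,t)=\partial_tW(u_0|x,t)+W(u_1|x,t).
\end{equation}

On a bounded time interval, $w$ is comparable to $f(x):=\LR{x}^{-1-\nu}$.
Since $\ga<3$ and $\ga+2+2\nu=5$, the function $V_\ga f^2$ is integrable.
Both factors are radially decreasing, so $V_\ga(z)f(x-z)^2\le(V_\ga f^2)(z)+(V_\ga f^2)(x-z)$. Hence
\begin{equation}\label{bdd}
V_\ga*f^2\lesssim1.
\end{equation}
By dominated convergence, $V_\ga*(v_1v_2)$ is continuous for $v_1,v_2\in X_\ga(T)$.

\subsection{Spherical means}

The first lemma is classical; see \cite[Chapter I]{J55}.

\begin{lem}\label{lem_john}
For a Borel function $\phi\ge0$ on $[0,\infty)$ and $r,t>0$,
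$$W(\phi(|\cdot|)|x,t)=\frac1{2r}\int_{|t-r|}^{t+r}\la\phi(\la)\,d\la.$$
\end{lem}

\begin{proof}
Let $\vartheta$ be the angle between $x$ and $\om$, and let $\la=|x+t\om|$.
Then $\la^2=r^2+t^2+2rt\cos\vartheta$, and the area element is $2\pi\,d(\cos\vartheta)=2\pi\la\,d\la/(rt)$.
\end{proof}

\begin{lem}\label{lem_mean}
For $r,t>0$,
$$\frac1{2r}\int_{|t-r|}^{t+r}\frac{\la\,d\la}{\LR{\la}^{2+\nu}}\le\frac{2t}{\nu\LR{t+r}}\,w(x,t).$$
\end{lem}

\begin{proof}
With $p=\LR{t-r}/\LR{t+r}\le1$, the left side equals $(1-p^\nu)/(2\nu r\LR{t-r}^{\nu})$.
Moreover $1-p^\nu\le1-p^2=4rt/\LR{t+r}^2$.
\end{proof}

Angular averages of $V_\ga$ are a standard tool for potentials of radial functions; see for example \cite{DDD}.
We obtain the bound we need from the Dunkl--Williams inequality \cite{DW}, whose proof is the display in the proof below.

\begin{lem}\label{lem_kernel}
For $r,\rho>0$ with $r\ne\rho$,
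$$\int_{|\om|=1}\frac{dS_\om}{|x-\rho\om|^{\ga}}\lesssim\frac{1}{(r+\rho)^{2-\de}|r-\rho|^{\mu}}.$$
\end{lem}

\begin{proof}
Write $x=r\theta$. Since $|\theta-\om|\le2$,
$$|x-\rho\om|^2=(r-\rho)^2+r\rho|\theta-\om|^2\ge\frac14(r+\rho)^2|\theta-\om|^2.$$
Split $\ga=(2-\de)+\mu$. Use this inequality for the power $2-\de$, and $|x-\rho\om|\ge|r-\rho|$ for the power $\mu$.
The claim follows because $|\theta-\om|^{\de-2}$ is integrable on the sphere.
\end{proof}

\section{Lower bound of the lifespan and global existence}

We begin with the linear part of \eqref{IE}.

\begin{lem}[Free solutions]\label{lem_free}
We have $\|u^0\|_{X_\ga(\infty)}\lesssim\|(u_0,u_1)\|_{Y(1+\nu)}$.
\end{lem}

\begin{proof}
Let the data have norm one.
The value $u^0(x,t)$ is the mean of $u_0(y)+t\om\cdot\nabla u_0(y)+tu_1(y)$ over the sphere $y=x+t\om$.
Both $t$ and $\LR{y}$ are at most $\LR{t+r}$, so this expression is $O(\LR{t+r}\LR{y}^{-2-\nu})$.
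For $r,t>0$, Lemmas \ref{lem_john} and \ref{lem_mean} give
$$|u^0(x,t)|\lesssim\frac{\LR{t+r}}{t}\,W(\LR{\cdot}^{-2-\nu}|x,t)\lesssim w(x,t).$$
The remaining points follow by continuity.
\end{proof}

\subsection{Multilinear estimates}

Set $D(a)=\log(3+a)$ if $\ga=2$, and $D(a)=1$ if $2<\ga<3$.
In both cases $D(a)$ is nondecreasing and $D(a)/a$ is decreasing for $a>0$.

\begin{prop}\label{prop_conv}
For $r>0$ and $t\ge0$ with $r\ne t$,
$$(V_\ga*w^2)(x,t)\lesssim\frac{D(|t-r|)}{\LR{t+r}^{2-\de}|t-r|^{\de}}.$$
\end{prop}

\begin{proof}
For $\rho>0$ we have $\rho\le\LR{t+\rho}$ and $\rho\LR{t+r}\le\rho\LR{t}+\rho r\le(r+\rho)\LR{t+\rho}$. Therefore
$$\frac{\rho^2}{\LR{t+\rho}^2(r+\rho)^{2-\de}}\le\left(\frac{\rho}{\LR{t+\rho}(r+\rho)}\right)^{2-\de}\le\frac1{\LR{t+r}^{2-\de}}.$$
Polar coordinates and Lemma \ref{lem_kernel} now give
$$(V_\ga*w^2)(x,t)\lesssim\frac1{\LR{t+r}^{2-\de}}\int_{\R}\frac{d\rho}{|r-\rho|^{\mu}\LR{t-\rho}^{2\nu}}.$$
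Put $z=|t-r|$ and substitute $\rho=t+(r-t)\sigma$. By \eqref{expo}, the last integral equals
$$z^{-\de}\int_{\R}\frac{d\sigma}{|1-\sigma|^{\mu}(z^{-2}+\sigma^2)^{\nu}}.$$
The integral over $|\sigma|\ge1/2$ is bounded uniformly in $z$, since $\mu<1<\mu+2\nu$.
The rest is at most $4\int_0^{1/2}(z^{-2}+\sigma^2)^{-\nu}d\sigma$.
This is bounded if $\nu<1/2$, and it equals $4\operatorname{arsinh}(z/2)\le4\log(1+z)$ if $\nu=1/2$.
\end{proof}

\begin{prop}\label{prop_duh}
Let $T>0$, where $T=\infty$ is allowed if $\ga>2$. There is $C_1=C_1(\ga)>0$ such that for all $v_1,v_2,v_3\in X_\ga(T)$,
$$\|L((V_\ga*(v_1v_2))v_3)\|_X\le C_1D(T)\|v_1\|_X\|v_2\|_X\|v_3\|_X.$$
\end{prop}

\begin{proof}
It suffices to show $L((V_\ga*w^2)w)\lesssim D(t)w$ for $r,t>0$.
By Lemma \ref{lem_john}, the left side is an integral over $0\le s\le t$, $|r-t+s|\le\la\le r+t-s$.
On this set the variables $\alpha=s+\la$ and $\beta=s-\la$ satisfy $|t-r|\le\alpha\le t+r$, $|\beta|\le\alpha$ and $\la\le\alpha$.
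Using Proposition \ref{prop_conv}, then $\de+\nu<1$, and then Lemma \ref{lem_mean}, we get
\begin{align*}
L((V_\ga*w^2)w)(x,t)
&\lesssim\frac{D(t+r)}{r}\int_{|t-r|}^{t+r}\frac{\alpha}{\LR{\alpha}^{3-\de}}\int_{-\alpha}^{\alpha}\frac{d\beta}{|\beta|^{\de+\nu}}\,d\alpha\\
&\lesssim\frac{D(t+r)}{r}\int_{|t-r|}^{t+r}\frac{\alpha\,d\alpha}{\LR{\alpha}^{2+\nu}}\\
&\lesssim\frac{D(t+r)}{t+r}\,t\,w(x,t)\le D(t)w(x,t).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems \ref{thm_lb} and \ref{thm_ge}}

\begin{lem}\label{lem_uni}
Let $u,v$ be solutions on $[0,T)$ with the same data, and let $t_1<T$.
If $u/f$ and $v/f$ are bounded on $\R^3\times[0,t_1]$, then $u=v$ there.
In particular, $X_\ga(T)$ contains at most one solution.
\end{lem}

\begin{proof}
Here the constants may depend on $u$, $v$ and $t_1$.
Let $E(t)=\sup_{\R^3\times[0,t]}|u-v|/f$.
By \eqref{bdd}, the two nonlinear terms differ by $O(E(s)f)$ at time $s\le t_1$.
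Since $f(y)\lesssim f(x)$ for $|x-y|\le t_1$, \eqref{IE} gives $E(t)\lesssim\int_0^tE(s)\,ds$.
So $E(t_1)=0$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_lb} and \ref{thm_ge}]
By Lemma \ref{lem_free} there is $C_0>0$ with $|u^0|\le C_0w$. Suppose that
\begin{equation}\label{small}
24C_0^2C_1\e^2D(T)\le1.
\end{equation}
Let $\Phi[u]=\e u^0+L((V_\ga*u^2)u)$.
For $u,v$ in the closed ball of radius $2C_0\e$ in $X_\ga(T)$, Proposition \ref{prop_duh} yields
\begin{align*}
\|\Phi[u]\|_X&\le C_0\e+C_1D(T)(2C_0\e)^3\le2C_0\e,\\
\|\Phi[u]-\Phi[v]\|_X&\le3C_1D(T)(2C_0\e)^2\|u-v\|_X\le\tfrac12\|u-v\|_X.
\end{align*}
Thus $\Phi$ has a fixed point. By Lemma \ref{lem_uni}, it is the only solution in $X_\ga(T)$.

If $2<\ga<3$, then \eqref{small} holds with $T=\infty$ for small $\e$. This is Theorem \ref{thm_ge}.

If $\ga=2$, take $T=\exp(c\e^{-2})$ with $c=1/(48C_0^2C_1)$.
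For small $\e$ we have $T\ge3$, so $D(T)\le2\log T$ and \eqref{small} holds.
By Proposition \ref{prop_uni} there are no further solutions outside $X_2(T)$.
Hence $T(\e)\ge T$, which is Theorem \ref{thm_lb}.
\end{proof}

\section{Upper bound of the lifespan}

Let the hypotheses of Theorem \ref{thm_ub} hold.
Replacing $(\e,u_1)$ by $(B\e,u_1/B)$, we may assume $B=1$.
Let $u$ be any solution on an interval $[0,T')$ with $T'>e$, and fix $T\in[e,T')$.
We shall prove that $\e^2\log T\lesssim1$.

Write $q=V_2*u^2\ge0$. The only regularity we use is that $u$ is continuous and $qu$ is locally bounded.
We work in the region
$$\Sigma=\{(x,t):0\le t\le T,\ |x|\ge t+1\},$$
which contains the solid backward light cone of each of its points.
The next lemma is an instance of Keller's comparison argument \cite{K57}.

\begin{lem}\label{lem_pos}
In $\Sigma$ we have $u\ge\e u^0\gtrsim\e t|x|^{-5/2}$.
\end{lem}

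\begin{proof}
For $(x,t)\in\Sigma$ the sphere $|y-x|=t$ lies in $1\le|y|\le2|x|$, so the second inequality follows from \eqref{asm}.
For the first, it suffices by \eqref{IE} to show that $u\ge0$ on each closed solid backward cone $\Lambda\subset\Sigma$.
On $\Lambda$ we have $L(qu)=O(t^2)$, so $u>0$ there for all small $t>0$.
If $u\le0$ at some point of $\Lambda$ with $t>0$, then by compactness there is such a point with least $t$.
At that point $L(qu)\ge0$, so $u\ge\e u^0>0$. This is a contradiction.
\end{proof}

\subsection{A quadratic inequality for the mass}

With $N(t)=\int_{|x|\le2t}u(x,t)^2dx$, define
$$m(a)=1+\inf_{a\le s\le T}N(s)\qquad(1\le a\le T).$$
This function is finite, nondecreasing and at least $1$.

\begin{prop}\label{prop_mass}
For $1\le a\le a'\le T$,
$$m(a')\gtrsim\e^2m(a)^2\int_a^{a'}\Big(1-\frac ab\Big)^4\frac{db}{b}.$$
\end{prop}

\begin{proof}
If $(y,s)\in\Sigma$ and $|z|\le2s$, then $|y-z|\le3|y|$. Hence $q(y,s)\ge N(s)/(9|y|^2)$.
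By Lemma \ref{lem_pos}, $qu\ge0$ in $\Sigma$, and
\begin{equation}\label{source}
(qu)(y,s)\gtrsim\e\,(m(a)-1)\,s\,|y|^{-9/2}\qquad\text{for }(y,s)\in\Sigma,\ s\ge a.
\end{equation}

Let $a\le b\le t\le T$ and $r=|x|=t+b$. Then $(x,t)\in\Sigma$, $r-t=b$ and $r+t\ge3b$.
We apply Lemma \ref{lem_john} to both terms of \eqref{IE}. By \eqref{asm},
$$r\e u^0(x,t)\gtrsim\e\int_b^{3b}\la^{-3/2}d\la\gtrsim\e b^{-1/2}.$$
In the Duhamel term we keep only the times $a\le s\le b$. By \eqref{source},
\begin{align*}
rL(qu)(x,t)&\gtrsim\e\,(m(a)-1)\int_a^bs\int_{b+s}^{3b-s}\la^{-7/2}d\la\,ds\\
&\gtrsim\e\,(m(a)-1)\,b^{-7/2}\int_a^bs(b-s)\,ds.
\end{align*}
The last integral equals $(b-a)^2(b+2a)/6\ge b^3(1-a/b)^2/6$. Adding the two bounds, we obtain
\begin{equation}\label{point}
ru(x,t)\gtrsim\e\,m(a)\,b^{-1/2}\Big(1-\frac ab\Big)^2.
\end{equation}

For $a'\le t\le T$, the shell $t+a\le|x|\le t+a'$ lies in the ball $|x|\le2t$. So \eqref{point} gives
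\begin{align*}
N(t)&\ge\int_a^{a'}\int_{|\om|=1}\big\{(t+b)\,u((t+b)\om,t)\big\}^2dS_\om\,db\\
&\gtrsim\e^2m(a)^2\int_a^{a'}\Big(1-\frac ab\Big)^4\frac{db}{b}.
\end{align*}
Taking the infimum over these $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}

\begin{proof}[Proof of Theorem \ref{thm_ub}]
For $0\le\sigma\le\tau\le1$, apply Proposition \ref{prop_mass} with $a=T^\sigma$ and $a'=T^\tau$, and substitute $b=T^{\sigma+h}$.
Then $db/b=(\log T)\,dh$. Since $T\ge e$ and $0\le h\le1$, we also have $1-a/b\ge1-e^{-h}\ge h/2$. Thus
\begin{equation}\label{quad}
m(T^\tau)\gtrsim(\e^2\log T)\,(\tau-\sigma)^5\,m(T^\sigma)^2.
\end{equation}
Set
$$K=\sup_{0\le\sigma\le1}(1-\sigma)^5m(T^\sigma),$$
so that $1\le K<\infty$.
Choose $\tau=(1+\sigma)/2$ in \eqref{quad}. Then $1-\tau=\tau-\sigma=(1-\sigma)/2$, and
$$K\ge(1-\tau)^5m(T^\tau)\gtrsim(\e^2\log T)\big\{(1-\sigma)^5m(T^\sigma)\big\}^2.$$
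The supremum over $\sigma$ gives $K\gtrsim(\e^2\log T)K^2$. Therefore $\e^2\log T\le C$ for an absolute constant $C\ge1$.

Letting $T\to T'$, we get $T'\le\exp(C\e^{-2})$.
For $\e\le1$ this bound is also true when $T'\le e$. So no solution exists on a longer interval.
\end{proof}

\appendix
\section{Uniqueness without a decay assumption}

\begin{prop}\label{prop_uni}
Let $\ga=2$ and let $v\in X_2(T)$ be a solution of \eqref{IVP}.
Then every solution $u$ on $[0,T)$ with the same data equals $v$.
\end{prop}

\begin{proof}
Otherwise there is a largest $t_0\in[0,T)$ such that $u=v$ on $\R^3\times[0,t_0]$.
Fix $t_1\in(t_0,T)$ and put $q=V_2*u^2$.
Subtracting the two integral equations and using \eqref{bdd} for $v$, we find $A>0$ such that
\begin{equation}\label{restart}
|u(x,t)|\le Af(x)+\int_{t_0}^tW\big((q|u|)(\cdot,s)\,\big|\,x,t-s\big)\,ds\qquad(t_0\le t\le t_1).
\end{equation}
For $0<\tau\le t_1-t_0$ and $R\ge2\tau$, let
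$$\zeta(x,t)=\max\Big\{1-\frac{t-t_0}{\tau}-\frac{|x|}{R},\,0\Big\},\qquad M(t)=\max_{\R^3\times[t_0,t]}\frac{\zeta|u|}{f}.$$
Then $M$ is continuous on $[t_0,t_1]$ and $M(t_0)\le A$.
The constants below may depend on $u$ and $t_1$, but not on $\tau$ or $R$.

Suppose that $t_0\le s\le t_1$ and $\zeta=\zeta(y,s)>0$.
If $|z-y|\le R\zeta/2$, then $\zeta(z,s)\ge\zeta/2$, so $|u(z,s)|\le2M(s)f(z)/\zeta$.
For all other $z$ we have $|z|\le|z-y|+R\le3|z-y|/\zeta$.
Since $q(0,\cdot)$ is bounded on $[t_0,t_1]$, it follows from \eqref{bdd} that
$$q(y,s)\le\frac{4M(s)^2(V_2*f^2)(y)+9q(0,s)}{\zeta(y,s)^2}\lesssim\frac{1+M(s)^2}{\zeta(y,s)^2}.$$
If $\zeta(x,t)>0$ and $|y-x|=t-s$, then $\zeta(y,s)\ge\zeta(x,t)+(t-s)/(2\tau)$.
So, with $M=M(t)$, the integral in \eqref{restart} is at most a constant times
$$(1+M^2)Mf(x)\int_0^\infty\frac{\eta\,d\eta}{\{\zeta(x,t)+\eta/(2\tau)\}^3}=\frac{2\tau^2(1+M^2)Mf(x)}{\zeta(x,t)}.$$
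Hence $M\le A+C\tau^2(1+M^2)M$.
Fix $\tau$ with $C\tau^2(1+4A^2)<1/2$. Then $M$ never takes the value $2A$, so $M<2A$ by continuity.
Letting $R\to\infty$, we obtain $|u|\le4Af$ for $t_0\le t\le t_0+\tau/2$.
Lemma \ref{lem_uni} now gives $u=v$ up to time $t_0+\tau/2$, contrary to the choice of $t_0$.
\end{proof}

\end{document}
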